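\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\def\F{\mathbb{F}}
\def\A{\mathcal{A}}
\def\a{\mathbf{a}}\def\b{\mathbf{b}}\def\c{\mathbf{c}}\def\d{\mathbf{d}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\title{Classifying elation KM-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An elation KM-arc of type $t=q/2^k>2$ in $\PG(2,q)$, $q=2^h$, is called \emph{linear} if its $t$-secants form an $\F_2$-linear pencil whose head is the elation line. De Boeck and Van de Voorde classified the elation KM-arcs of type $q/4$, constructed examples of types $q/8$ and $q/16$, and conjectured that every elation KM-arc is linear.

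We classify the linear elation KM-arcs of all types: for $k\geq3$ such an arc is lifted from a hyperoval of a subplane, or is one of their examples. We prove the conjecture when $k\leq4$, when $t\leq8$, and when all prime divisors of $h$ exceed $k$, so the classification is unconditional in these cases. We also show that an elation KM-arc of type $q/16$ exists if and only if $4$, $5$, $6$ or $7$ divides $h$, and one of type $q/32$ if and only if $5$ or $6$ divides $h$.
\end{abstract}

\paragraph*{Keywords:} KM-arc, elation arc, hyperoval, linear set, character sum
\paragraph*{MSC 2020 codes:} 51E20, 51E21

\section{Introduction and definitions}

Korchm\'aros and Mazzocca \cite{km} introduced the following generalisation of hyperovals.

\begin{definition}
A \emph{KM-arc of type $t$} in $\PG(2,q)$ is a set of $q+t$ points that meets every line in $0$, $2$ or $t$ points.
\end{definition}

If $2<t<q$, then $q$ is even, $t$ divides $q$, and the $q/t+1$ lines containing $t$ points (the \emph{$t$-secants}) pass through one point, the \emph{$t$-nucleus} \cite{gw,km}. Throughout, $q=2^h$ and $t=q/2^k$ with $2<t<q$.

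\begin{definition}
A KM-arc $\A$ is an \emph{elation KM-arc} with \emph{elation line} $\ell$ if the elations with axis $\ell$ that stabilise $\A$ are transitive on the points of $\A$ on each $t$-secant other than $\ell$.
\end{definition}

We always take $\ell:X=0$ and $t$-nucleus $N(0,0,1)$. The line $\ell$ is a $t$-secant \cite[Theorem 1.4]{dv}. The other $t$-secants are the lines $Y=xX$, with $x$ in a set $A\subseteq\F_q$ of size $2^k$.

\begin{definition}
The elation KM-arc $\A$ is \emph{linear} if $A$ is a coset of an additive subgroup of $\F_q$, that is, if the $t$-secants form an $\F_2$-linear pencil with head $\ell$.
\end{definition}

We recall the two known sources of elation KM-arcs with $k\geq3$.

\begin{construction}[\cite{gw,km}]\label{lift}
Let $\F_r$ be a proper subfield of $\F_q$, let $I$ be an $\F_r$-subspace complementary to $\F_r$, and let $\mathcal H$ be a hyperoval of $\PG(2,r)$. The points $(1,x,y+i)$, with $(1,x,y)\in\mathcal H$ and $i\in I$, are the affine points of a KM-arc in $\PG(2,q)$, the \emph{lift} of $\mathcal H$. If $N\in\mathcal H$, it is an elation KM-arc of type $q/r$. If $N\notin\mathcal H$ and $\mathcal H$ is stabilised by a non-trivial elation with centre $N$ and axis $\ell$, it is an elation KM-arc of type $2q/r$ \cite[Section 2]{dv}.
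\end{construction}

\begin{construction}[{\cite[Theorems 4.4 and 5.2]{dv}}]\label{dvc}
Let $V$ be an $\F_2$-subspace of $\F_q$ which either has a basis $\alpha_1,\alpha_2,\alpha_3$, or has a basis $\alpha_1,\alpha_2,\alpha_3,1$ and is closed under squaring. For $x\in V$ let $\bar x\in\F_2^3$ consist of its coordinates at $\alpha_1,\alpha_2,\alpha_3$. Put
\[
g(\lambda_1,\lambda_2,\lambda_3)=(\lambda_1+\lambda_2+\lambda_3+\lambda_2\lambda_3,\ \lambda_2+\lambda_3+\lambda_1\lambda_3,\ \lambda_3+\lambda_1\lambda_2),
\]
and let $\Tr$ be the absolute trace. The points $(1,x,y)$ with $x\in V$ and $\Tr(vy)=g(\bar x)\cdot\bar v$ for all $v\in V$ are the affine points of an elation KM-arc $\A_V$, of type $q/8$ or $q/16$ respectively.
\end{construction}

Apart from $\F_{16}$, the $4$-dimensional spaces in Construction \ref{dvc} are the root spaces of
\begin{equation}\label{three}
X^{16}+X^8+X^2+X,\qquad X^{16}+X^8+X^4+X,\qquad X^{16}+X^4+X^2+X.
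\end{equation}
The first lies in $\F_q$ if and only if $6\mid h$, and the other two if and only if $7\mid h$.

Translation KM-arcs of types $q/2$ and $q/4$ always exist, and they have been classified by means of linear sets \cite{dv1,npsz}. De Boeck and Van de Voorde \cite{dv} proved that all elation KM-arcs of type $q/4$ are translation KM-arcs, and conjectured that every elation KM-arc is linear \cite[Remark 3.11]{dv}. Vandendriessche \cite{vdd} classified all KM-arcs for $q\leq32$ by computer. We extend the classification in \cite{dv} to the smaller types.

\begin{theorem}\label{main}
For $k\geq3$, the linear elation KM-arcs of type $q/2^k$ in $\PG(2,q)$ are, up to projective equivalence, precisely the following:
\begin{itemize}
\item[(A)] the lifts of hyperovals of $\PG(2,2^k)$ through $N$, where $k\mid h$;
\item[(B)] the lifts of hyperovals of $\PG(2,2^{k+1})$ not through $N$ that admit a non-trivial elation with centre $N$ and axis $\ell$, where $k+1\mid h$;
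\item[(C)] for $k=3$, the arcs $\A_V$;
\item[(D)] for $k=4$, the arcs $\A_V$ with $V$ the root space of a polynomial in \eqref{three}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{linear}
An elation KM-arc of type $t=q/2^k$ is linear in each of the following cases:
\begin{itemize}
\item[(a)] all prime divisors of $h$ exceed $k$;
\item[(b)] $k\leq4$;
\item[(c)] $k=5$ and $5\nmid h$;
\item[(d)] $t\leq8$.
\end{itemize}
\end{theorem}

Together these theorems classify, with no further hypothesis, the elation KM-arcs of types $q/8$, $q/16$, $4$ and $8$ for all $q$, and those of all types for $h$ prime. We do not prove the linearity conjecture in full; see Remark \ref{open}.

\begin{corollary}\label{exist}
A linear elation KM-arc of type $q/2^k>2$ exists if and only if $k\leq3$, or $k\mid h$, or $k+1\mid h$, or $k=4$ and $h$ is divisible by $6$ or $7$. For arbitrary elation KM-arcs we have the criteria of Table \ref{tab}.
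\end{corollary}

\begin{table}[ht]\centering
\begin{tabular}{l|l}
Type & An elation KM-arc exists if and only if\\\hline\hline
$q/16$ & $h$ is divisible by $4$, $5$, $6$ or $7$\\
$q/32$ & $h$ is divisible by $5$ or $6$\\
$4$ & $8\leq q\leq64$\\
$8$ & $16\leq q\leq128$\\
$q/2^k$, $h$ prime & $k\leq3$ or $(h,k)=(7,4)$
\end{tabular}
\caption{Existence of elation KM-arcs of type $t>2$}\label{tab}
\end{table}

Section \ref{s2} describes elation KM-arcs by a character identity, and Section \ref{s3} proves Theorem \ref{linear}. In Section \ref{s4} we reduce the identity modulo $4$ and obtain linear equations in Hasse derivatives. Section \ref{s5} finds the cases with $k\geq4$ in which they can be solved, and Section \ref{s6} completes the classification.

\section{Elation KM-arcs: a character identity}\label{s2}

Subspaces are $\F_2$-subspaces. We write $\chi(x)=(-1)^{\Tr(x)}$, $T^*=T\setminus\{0\}$ and $p_e(T)=\sum_{x\in T^*}x^e$. For a multiplicative character $\psi$ we put $\psi(T)=\sum_{x\in T^*}\psi(x)$. The \emph{digits} of $e\geq1$ are the positions of the ones in its binary expansion.

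Let $V$ have basis $v_1,\dots,v_k$. Then $p_e(V)=0$ if $e$ has fewer than $k$ digits, and $p_e(V)=\det(v_j^{2^{i_n}})$ if $e$ has digits $i_1,\dots,i_k$. For consecutive digits this Moore determinant is non-zero. We put $L_V=\prod_{v\in V}(X+v)$. If $P=\prod_{x\in T}(X+x)$ has constant derivative $\pi$, then expanding $P'/P$ gives
\begin{equation}\label{gen}
\sum_{n\geq0}p_{|T|-1+n}(T)\,Y^n=\frac{\pi}{Y^{|T|}P(1/Y)}.
\end{equation}

Let $\A$ be an elation KM-arc. By \cite[Lemma 2.1]{dv} there are a subspace $S$ of size $t$ and a map $f:A\to\F_q$ such that the affine points of $\A$ are the points $(1,x,y)$ with $x\in A$ and $y\in f(x)+S$. From now on $V=S^\perp$ is the dual of $S$ for the trace form, so $\dim V=k$. We put $F(x,v)=\Tr(vf(x))$ for $x\in A$, $v\in V$.

\begin{lemma}\label{ident}
After a substitution $y\mapsto y+m_0x$ there is a $k$-dimensional subspace $W$ such that, for all $x\in A$ and $u\in\F_q^*$,
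\begin{equation}\label{id}
\sum_{a\in A+x,\ v\in V,\ av=u}(-1)^{F(x+a,v)+F(x,v)}=-1_W(u).
\end{equation}
In particular, for every integer $e$,
\begin{equation}\label{mod2}
p_e(A+x)\,p_e(V)=p_e(W).
\end{equation}
\end{lemma}
\begin{proof}
Let $H=\{m\mid(0,1,m)\in\A\}$. Every line through $(1,x,f(x))$ that misses $N$ contains exactly one more point of $\A$. Hence $H$ and the sets $(f(x+a)+f(x)+S)/a$, $a\in(A+x)^*$, partition $\F_q$. So the indicator of $H$ is a Boolean function of degree at most $k$ and weight $2^{h-k}$. By the description of the minimum weight words of Reed--Muller codes \cite[Chapter 13]{ms}, $H=m_0+W^\perp$ with $\dim W=k$. After the substitution, $H=W^\perp$. Summing $\chi(um)$ over the parts of the partition gives \eqref{id}. For \eqref{mod2}, reduce modulo $2$, multiply by $u^e$ and sum over $u$.
\end{proof}

\begin{lemma}\label{subfield}
If $V\subseteq c\F_r$ for a subfield $\F_r$ of $\F_q$ with $r=2^k$ or $r=2^{k+1}$, then $\A$ is equivalent to an arc in (A) or (B), respectively. In the first case $\A$ is linear.
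\end{lemma}
\begin{proof}
We may assume that $V\subseteq\F_r$ and $0\in A$. For distinct $a,a'\in A^*$, the partition above contains disjoint cosets of $(aV)^\perp$ and $(a'V)^\perp$, so $aV\cap a'V\neq0$. After scaling $x$ we therefore have $A\subseteq\F_r$, and then $W\subseteq\F_r$ by \eqref{id}.

Let $\mathcal H\subseteq\PG(2,r)$ consist of the points $(1,x,y)$ with $x\in A$ and $\Tr_{r/2}(vy)=F(x,v)$ for all $v\in V$, and the points $(0,1,m)$ with $\Tr_{r/2}(mW)=0$. By Fourier inversion, \eqref{id} gives the corresponding partitions of $\F_r$. So no three points of $\mathcal H$ are collinear. Thus $\mathcal H\cup\{N\}$ is a hyperoval and $A=\F_r$ if $r=2^k$, and $\mathcal H$ is a hyperoval with the required elation if $r=2^{k+1}$. Choose $\theta$ with $\Tr_{q/r}(\theta)=1$. The map $y\mapsto y/\theta$ takes $\A$ to the lift with $I=\{y\mid\Tr_{q/r}(\theta y)=0\}$.
\end{proof}

The cycle argument at the end of the next proof is adapted from the theory of matrices with equal principal minors \cite{es}.

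\begin{lemma}\label{AV}
If $\A$ is linear, then coordinates can be chosen such that $A=V$ and $W=\{v^2\mid v\in V\}$.
\end{lemma}
\begin{proof}
We may assume that $A$ is a subspace. It suffices to show that $A=cV$ for some $c$, since for $A=V$ the identity \eqref{id} modulo $2$ determines $W$ as stated.

Let $Z=\{\sqrt w\mid w\in W\}$. For a subspace $T$ with basis $(x_i)$ let $G_T=(x_i^{2^j})$, with columns $j=0,\dots,h-1$. By \eqref{mod2}, the product of corresponding maximal minors of $G_A$ and $G_V$ is the square of the corresponding minor of $G_Z$. By the Cauchy--Binet formula,
\[
\det\big(G_A\diag(m_j)G_V^T\big)=\det\big(G_Z\diag(m_j)G_Z^T\big)
\]
as polynomials in $m_0,\dots,m_{h-1}$. At the point $(m^{2^j})_j$, $m\in\F_q$, the first matrix represents the pairing $\Tr(mav)$ on $A\times V$. Its corank $\rho$ equals the multiplicity of the polynomial at that point. Indeed, if $A_0$ and $V_0$ are the two kernels, the terms of degree less than $\rho$ in the Taylor expansion vanish, and the part of degree $\rho$ is $\det(G_{A_0}\diag(m_j)G_{V_0}^T)$. This is non-zero, as its coefficient of $m_0\cdots m_{\rho-1}$ is a product of Moore determinants.

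So the pairings on $A\times V$ and $Z\times Z$ have the same corank for every $m$. As $\sum_{a,v}\chi(mav)=2^{k+\rho}$, the multisets $\{av\}$ and $\{zz'\}$ coincide. Hence $\psi(A)\psi(V)=\psi(Z)^2$ for all $\psi$. Parseval's identity now gives $\sum_\psi(|\psi(A)|-|\psi(V)|)^2=0$, so $|\psi(A)|=|\psi(V)|=|\psi(Z)|$. In particular $A$, $V$ and $Z$ have the same stabiliser in $\F_q^*$.

Identify $\F_q\otimes_{\F_2}\F_q$ with $\F_q^h$. The row space of $G_T$ is $T\otimes\F_q$, and the diagonal maps sending it into the row space of $G_{T'}$ form the space $\{c\mid cT\subseteq T'\}\otimes\F_q$. So our three row spaces are stabilised by the same diagonal maps, and it remains to find a non-zero diagonal map from the row space of $G_V$ to that of $G_A$.

Reduce $G_A$, $G_V$, $G_Z$ to $(I\,|\,M)$, $(I\,|\,M')$, $(I\,|\,M'')$. The product of corresponding minors of $M$ and $M'$ is the square of the minor of $M''$. Consider the bipartite graph on $\{0,\dots,h-1\}$ with an edge $ij$, $i<k\leq j$, whenever $M''_{ij}\neq0$. The indicator of a component stabilises the row space of $G_Z$, and hence the other two. So $M$ and $M'$ vanish between different components.

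Suppose that, in some square submatrix, $M$ and $M'$ vanish off a cycle through all its rows and columns. The two perfect matchings of the cycle give the minors $\mu_1+\mu_2$ of $M$ and $\mu_1'+\mu_2'$ of $M'$, and the squared minor of $M''$ is $\mu_1\mu_1'+\mu_2\mu_2'$. Hence $\mu_1\mu_2'=\mu_2\mu_1'$.

If $M''_{ij}=0$ while one of $M_{ij},M'_{ij}$ is non-zero, choose such a pair at minimal distance. A shortest path from $i$ to $j$, closed by $ij$, is a cycle as above for which exactly one of $\mu_1\mu_2'$ and $\mu_2\mu_1'$ vanishes, a contradiction. So the three matrices have the same support. The relation now says that the alternating product of the ratios $M_{ij}/M'_{ij}$ is $1$ around each chordless cycle, and hence around each cycle. Therefore $M_{ij}=\delta_i^{-1}M'_{ij}\delta_j$ for suitable $\delta_i\neq0$, and $\diag(\delta_i)$ is the required map.
\end{proof}

\section{The pencil of $t$-secants}\label{s3}

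Vanishing power sums were used for KM-arcs in \cite{gw} and \cite{ah}. We need the following version.

\begin{lemma}\label{sums}
\begin{itemize}
\item[(i)] We have $p_e(A)=0$ for $1\leq e\leq2^k-2$. The same holds if $e<q$ has fewer than $k$ digits and the functions $x^{2^i}$, $i$ a digit of $e$, are linearly independent on $V$.
\item[(ii)] The multiset $\{s/a\mid s\in S^*,\ a\in(A+x)^*\}$ does not depend on $x\in A$.
\end{itemize}
\end{lemma}
\begin{proof}
For $m\in\F_q$, the elements $L_S(mx+f(x))$, $x\in A$, run through the $k$-dimensional space $L_S(\F_q)$ if $(0,1,m)\in\A$, and occur in equal pairs otherwise. So for $1\leq n\leq2^k-2$ the polynomial $\sum_x(L_S(xX)+L_S(f(x)))^n$ vanishes on $\F_q$. Its degree is less than $q$, so it is zero. Suppose that $X^e$ occurs in $L_S^n$ for such an $n$, and take $n$ minimal. The coefficient of $X^e$ in our polynomial is then $p_e(A)$ times a non-zero constant, so $p_e(A)=0$.

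Since $X^e$ occurs in $L_S^e$, the first claim follows. Let $e$ have digits $i_1,\dots,i_r$ as in the second claim, and choose $v_1,\dots,v_r\in V$ with $\det(v_j^{2^{i_n}})\neq0$. The function $\prod_j\Tr(v_jX)$ is defined on $\F_q/S$ and has sum zero there. So its reduced polynomial is a linear combination of the $L_S^n$ with $n\leq2^k-2$. Its coefficient of $X^e$ is the above determinant. This proves (i).

We have also shown that $\sum_xL_S(xX)^n=0$ for $n\leq2^k-2$. So the derivative of $\prod_x(Y+L_S(xX))$ with respect to $Y$ does not involve $Y$. Hence $\prod_{a\in(A+x)^*}L_S(aX)$ is independent of $x\in A$. Comparing roots gives (ii).
\end{proof}

Let $P=\prod_{x\in A}(X+x)=\sum\pi_eX^e$. By Lemma \ref{sums}(i), $P'=\pi_1\neq0$. Call $e$ \emph{bad} if $\pi_e\neq0$ and $e$ has at least two digits. Bad exponents are even, and $\A$ is linear if and only if there are none. Let $P^{[i]}$ denote the $i$-th Hasse derivative. Let $\omega$ be the Teichm\"uller character of $\F_q^*$, with values in the unramified $2$-adic ring $\mathcal O$ with residue field $\F_q$.

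\begin{lemma}\label{bad}
Suppose that $\A$ is not linear.
\begin{itemize}
\item[(i)] If $i$ is a digit of the largest bad exponent, then $X^{2^i}$ does not occur in $L_V$.
\item[(ii)] Let $j$ be the smallest digit of any bad exponent, so $1\leq j\leq k-2$. Let $i_1$ be the largest index for which $P^{[i_1]}$ is not constant. Then $\omega^{2^j-1}(S)=\omega^{2^k-i_1}(S)=0$ and $p_{1-2^j}(V)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $e$ is the largest bad exponent, then $p_{2^{k+1}-1-e}(A)=\pi_1\pi_e\neq0$ by \eqref{gen}. By Lemma \ref{sums}(i), the functions $x^{2^i}$ with $0\leq i\leq k$ not a digit of $e$ are dependent on $V$. This proves (i).

For $x\in A$ we have $\prod_{a\in(A+x)^*}(Y+a)=\sum_{i\geq1}P^{[i]}(x)Y^{i-1}$. So the first elementary symmetric function of the elements $a$ that depends on $x$ has degree $n=2^k-i_1$. For the elements $1/a$ it has degree $n=2^j-1$. In either case take two values of $x$ where it differs, and lift the two monic polynomials to $\mathcal O$, lifting equal coefficients equally. By Newton's identities, the $n$-th power sums of their roots differ by $n$ times a unit. The roots lie in $\mathcal O$ by Hensel's lemma, and any lift of $a$ has $n$-th power congruent to $\omega(a)^n$ modulo $2n$. Hence $\omega^{2^k-i_1}(A+x)$ and $\omega^{1-2^j}(A+x)$ depend on $x$, the latter already modulo $2$. But $\psi^{-1}(A+x)\psi(S)$ is independent of $x$ by Lemma \ref{sums}(ii), and so is $p_{1-2^j}(A+x)p_{1-2^j}(V)$ by \eqref{mod2}. Since $\psi(S)$ and $\psi^{-1}(S)$ are conjugate, (ii) follows.
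\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Suppose that $\A$ is not linear. Then $k\geq3$, and by Lemma \ref{subfield} the polynomial $L_V$ has at least three terms. We use the notation of Lemma \ref{bad}.

(a) By Galois conjugation, the vanishing of $\omega^e(S)$ depends only on $\gcd(e,q-1)$. Since $p_{t-1}(S)\neq0$, we have $\omega^{t-1}(S)\neq0$. So if $\gcd(k,h)=1$, then $\omega^e(S)\neq0$ for all $e$ coprime to $q-1$. In case (a) this applies to $e=2^j-1$, a contradiction.

(b) Let $e$ be the largest bad exponent. By Lemma \ref{bad}(i) we have $k=4$ and one of the following cases, with $\alpha\beta\neq0$.
\begin{itemize}
\item $e=12$ and $L_V=X^{16}+\alpha X^2+\beta X$. Then $p_{-1}(V)=\alpha/\beta$ and $p_{-3}(V)=(\alpha/\beta)^3$, contradicting Lemma \ref{bad}(ii).
\item $e=10$ and $L_V=X^{16}+\alpha X^4+\beta X$. Then $x,x^{32}$ are independent on $V$, and $p_{33}(A)=\pi_1\pi_{10}^3$ by \eqref{gen}.
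\item $e=6$ and $L_V=X^{16}+\alpha X^8+\beta X$. Then $x,x^2,x^{32}$ are independent on $V$, and $p_{35}(A)=\pi_1\pi_6^2$.
\end{itemize}
The last two cases contradict Lemma \ref{sums}(i).

(c) As in (a), $j\geq2$ and $32-i_1$ is not a power of $2$. So the bad exponents are among $12,20,24,28$. Any of the last three would give $i_1\in\{16,24\}$, so only $12$ is bad. Thus $L_V=X^{32}+\alpha X^{16}+\alpha'X^2+\beta X$, and $0=p_{-3}(V)=(\alpha'/\beta)^3$. Hence $\alpha\neq0$, and $x,x^2,x^4,x^{64}$ are independent on $V$. But $p_{71}(A)=\pi_1\pi_{12}^2\neq0$, a contradiction.

(d) By (b) we may assume that $k\geq5$. By \cite[Theorem 4.8]{ll}, a minimal vanishing sum of roots of unity of odd order has at least $14$ terms, unless it is a coset of the $p$-th roots of unity for a prime $p$. So the elements $s^{2^j-1}$, $s\in S^*$, are distinct and fill a coset of $\F_t^*$; write them as $c\lambda_s$. For $s\neq s'$ we get $\lambda_ss+\lambda_{s'}s'=\lambda_{s+s'}(s+s')$, so $s/s'\in\F_t$. After scaling $y$ we have $S=\F_t$ and $V=\ker\Tr_{q/t}$. Put $t=2^d$; then $h\geq3d$.

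Let $e=1+t+t^2+(t-4)$, a multiple of $t-1$ with $d+1$ digits, and let $\psi=\omega^{-e}$. The Gauss sum of $\psi$ equals $t\psi(V)/(t-1)$. By Stickelberger's theorem \cite[Chapter 11]{bew} its $2$-adic valuation is the number of digits of $e$. So $\psi(V)$ has valuation $1$, and similarly $\psi^{-1}(V)$ has valuation $h-2d-1$.

By Lemma \ref{sums}(ii), $|A\cap(x+a\F_t)|$ is independent of $x\in A$. Hence so is $|A\cap(x+uV)|$ for each $u\neq0$. As $uV$ has $t$ cosets, this number is a divisor of $q/t$ that is at least $q/t^2$. So $q/t^2$ divides
\[
\sum_{u\neq0}\psi(u)\,|A\cap(x+uV)|=\psi(A+x)\,\psi^{-1}(V),
\]
and $\psi(A+x)$ has valuation at least $1$.

Let $n(u)$ be the number of terms in \eqref{id}. It is invariant under $\F_t^*$ and has the parity of $1_W(u)$. So $W$ is an $\F_t$-hyperplane, and hence a multiple of $V$. Summing \eqref{id} over $u\F_t^*$ gives $n(u)\equiv-1_W(u)\pmod t$. Therefore $\psi(A+x)\psi(V)\equiv-\psi(W)\pmod4$. The left side has valuation at least $2$ and the right side has valuation $1$, a contradiction.
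\end{proof}

\section{Linear elation KM-arcs: a system of equations}\label{s4}

From now on $\A$ is linear and $k\geq3$, with coordinates as in Lemma \ref{AV}. Reducing \eqref{id} modulo $4$ gives, for $x\in V$ and $u\neq0$,
\begin{equation}\label{mod4}
\sum_{a,b\in V,\ ab=u}\big(F(x+a,b)+F(x,b)\big)\equiv\#\big\{\{a,b\}\subseteq V\mid ab=u\big\}\pmod2,
\end{equation}
where $a=b$ is allowed on the right. A \emph{homogeneous solution} is a function $V\times V\to\F_2$, additive in the second variable, for which the left side always vanishes. The lemmas of this section hold for homogeneous solutions too, with all right-hand sides replaced by $0$.

Let $K$ be an algebraic closure of $\F_q$. Equation \eqref{mod4} is unaffected if we multiply $V$ by an element of $K^*$, so we may assume that
\[
L_V=\sum_{j=0}^kl_jX^{2^{k-j}},\qquad l_0=l_k=1.
\]
We put $l_j=0$ for $j>k$. We may still multiply $V$ by any $\lambda$ with $\lambda^{2^k-1}=1$, which multiplies $l_j$ by $\lambda^{1-2^{k-j}}$.

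Identify functions $V\to K$ with polynomials of degree less than $2^k$, and write
\[
F(x,v)=\sum_{j=0}^{k-1}f_j(x)\,v^{2^{k-1-j}}.
\]
Intervals are intervals of integers. For $B\subseteq[0,k-1]$ put $\bar B=\sum_{j\in B}2^{k-1-j}$, and let $D_B$ be the Hasse derivative of order $\bar B$. With $D_j=D_{\{j\}}$ we have $D_B=\prod_{j\in B}D_j$ and $D_j^2=0$. A polynomial $\Lambda$ in the $D_j$ with constant term $\lambda\neq0$ is therefore a unit. We will often use that if $\Lambda\varphi$ is a constant $c$, then $\varphi=c/\lambda$.

Call $z=(z_0,\dots,z_{k-1})$ a \emph{Frobenius vector} if $x^{2^s}=\sum_jz_jx^{2^{k-1-j}}$ on $V$ for some $s\geq0$. The vector for $s+1$ has entries $z_{j+1}^2+l_{j+1}z_0^2$, where $z_k=0$. We denote the vectors of $x^{2^k}$, $x^{2^{k+1}}$, $x^{2^{k+2}}$ and $\sqrt x$ by $\a$, $\b$, $\c$ and $\d$:
\[
a_j=l_{j+1},\qquad b_j=l_{j+2}^2+l_1^2l_{j+1},\qquad c_j=b_{j+1}^2+l_{j+1}b_0^2,\qquad d_j=\sqrt{l_j}.
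\]
By \eqref{gen}, the only power sums $p_e(V)$ with $1\leq e<3\cdot2^k-1$ that can be non-zero are
\begin{equation}\label{ps}
p_{2^{k+1}-1-2^{k-j}}=l_j\ \ (0\leq j\leq k),\qquad p_{2^{k+1}-1}=l_1^2,\qquad p_{3\cdot2^k-1-2^{k-1-j}}=b_j\ \ (0\leq j<k).
\end{equation}

\begin{lemma}\label{master}
Each $D_jf_j$ is constant (and is zero for a homogeneous solution). Let $e\geq0$ and put $\kappa_B=p_{e+\bar B}(V)$ for $B\neq\emptyset$. Then
\begin{equation}\label{M}
\sum_j\kappa_{\{j\}}\sum_{\emptyset\neq B\not\ni j}\kappa_BD_Bf_j=\sum_{i=0}^{k-1}l_i\sum_{\{B,B'\}}\kappa_B\kappa_{B'},
\end{equation}
where the last sum runs over the partitions of $[i,k-1]$ into two non-empty sets.
\end{lemma}
\begin{proof}
Let $\varphi_B$ be the quotient of $L_V$ on division by $X^{\bar B+1}$. Since $L_V'=1$, the residue theorem shows that $\sum_{a\in V}\varphi_B(a)\Phi(a)$ is the coefficient of $X^{\bar B}$ in $\Phi$ whenever $\deg\Phi<2^k$. So the $\varphi_B$, $B\neq\emptyset$, form a basis of the space of functions $\varphi$ with sum zero, and the coordinates of $\varphi$ are $\sum_a\varphi(a)a^{\bar B}$. Moreover $\sum_a\varphi_B(a)\varphi_{B'}(a)$ is the coefficient of $X^{\bar B+\bar B'+1}$ in $L_V$. On this space the quadratic form $Q(\varphi)=\sum_{\{a,b\},\,a\neq b}\varphi(a)\varphi(b)$ has polar form $\sum_a\varphi(a)\varphi'(a)$.

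Take $\varphi(a)=a^e$ for $a\neq0$ and $\varphi(0)=p_e(V)$; its coordinates are the $\kappa_B$. Multiply \eqref{mod4} by $u^e$ and sum over $u$. The right side becomes $Q(\varphi)$. Expanding $f_j(x+a)$ by Taylor's formula, we obtain
\[
\sum_j\kappa_{\{j\}}\sum_{B\neq\emptyset}\kappa_BD_Bf_j=\sum_B\kappa_B^2Q(\varphi_B)+\Omega,
\]
where $\Omega$ is the right side of \eqref{M}.

Now let $e=2^k-1-\bar C$ with $C\neq\emptyset$. By \eqref{ps},
\begin{equation}\label{small}
\kappa_C=1,\qquad\kappa_{[0,i]\cup C}=l_{i+1}\ \ (i<\min C),\qquad\kappa_B=0\text{ otherwise},
\end{equation}
so $\Omega=0$. Descending induction on $|C|$ gives $Q(\varphi_C)=0$ for $|C|\geq2$. For $C=\{j\}$ we then get $(1+\sum_{i<j}l_{i+1}D_{[0,i]})D_jf_j=Q(\varphi_{\{j\}})$, so $D_jf_j=Q(\varphi_{\{j\}})$. Substituting these values, for arbitrary $e$, gives \eqref{M}.
\end{proof}

We put
\[
\Gamma_j=D_jf_{j+1}+D_{j+1}f_j,\qquad\Pi_j=\sum_{n=j+2}^{k-1}l_{n+1}D_{(j+1,n]},\qquad\Theta_j=\sum_{i<j}b_iD_{[0,i]}.
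\]

\begin{lemma}\label{eqs}
For every Frobenius vector $z$ and $1\leq j\leq k-1$,
\begin{equation}
z_0\sum_{i\geq j}z_iD_{(j,i]}D_0f_j+z_j\sum_{i<j}z_iD_{(0,i]}D_jf_0=z_{k-1}z_{j-1}.\tag{I$_j$}
\end{equation}
For $1\leq j\leq k-2$,
\begin{gather}
l_{j+1}\big(l_{j+2}\Gamma_j+\Pi_jD_jf_{j+1}\big)=l_{j+1}l_j,\tag{II$_j$}\\
l_1^2\big(l_{j+2}\Gamma_j+\Pi_jD_{j+1}f_j\big)+l_{j+2}\Theta_jD_jf_{j+1}=l_{j+1}^2.\tag{III$_j$}
\end{gather}
Moreover, if \eqref{mod4} has a solution, then the indices $j\leq k$ with $l_j=0$ form an interval.
\end{lemma}
\begin{proof}
We apply \eqref{M} to three kinds of exponent.

If $z$ belongs to $x^{2^s}$, take $e=2^k-1-\overline{\{0,j\}}+2^s$. On $V^*$ we have $x^e=\sum_iz_ix^{2^k-1-\bar C_i}$, where $C_i=\{0\}\cup(j,i]$ for $i\geq j$ and $C_i=(0,i]\cup\{j\}$ for $i<j$. By \eqref{small}, $\kappa_{C_i}=z_i$. Every other $B$ with $\kappa_B\neq0$ contains $\{0,j\}$ and does not contribute. The only partition that contributes is $\{C_{k-1},C_{j-1}\}$. This gives (I$_j$).

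Next take $e=2^{k+1}-1-\overline{\{i,j\}}$ with $i<j$. By \eqref{ps}, $\kappa_B=l_{n+1}$ for $B=\{i\}\cup(j,n]$, $n\geq j$, and for $B=(i,n]\cup\{j\}$, $i\leq n<j$. All other $B$ with $\kappa_B\neq0$ contain $\{i,j\}$. The right side of \eqref{M} is $l_il_j$. For the pair $(j,j+1)$ we get (II$_j$). If $l_{i+1}=l_{j+1}=0$, the left side vanishes, so $l_il_j=0$. Hence the sequence $l_0,\dots,l_k$ has at most one run of zeros.

Finally take $e=2^{k+1}-1-\overline{\{j\}}$. Then $\kappa_{(j,n]}=l_{n+1}$ for $n>j$, $\kappa_{\{j\}}=l_1^2$, $\kappa_{[0,i]\cup\{j\}}=b_i$ for $i<j$, and all other $\kappa_B$ vanish. The right side of \eqref{M} is $l_jl_1^2+b_{j-1}=l_{j+1}^2$, and we get (III$_j$).
\end{proof}

Call two distinct indices $i,j$ \emph{linked} if $z_iz_j\neq0$ for some Frobenius vector $z$.

\begin{lemma}\label{link}
If $i$ and $j$ are linked, there are units $\Lambda,\Lambda'$ with equal constant terms and a constant $c$ such that $\Lambda D_if_j+\Lambda'D_jf_i=c$.
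\end{lemma}
\begin{proof}
Let $z$ belong to $x^{2^s}$, and take $e=e_0+2^s$ with $e_0=2^k-1-\overline{\{i,j\}}$. If $B$ avoids $i$ and $j$, the digits of $\bar B$ are among those of $e_0$. Then $e+\bar B$ has fewer than $k$ digits, so $\kappa_B=0$. Similarly $\kappa_{\{i\}}=z_j$ and $\kappa_{\{j\}}=z_i$. Now \eqref{M} has the required form.
\end{proof}

\begin{lemma}\label{settled}
Suppose that at most one of $l_1,\dots,l_{k-1}$ is zero.
\begin{itemize}
\item[(i)] Let $|B|\geq3$. If $D_{B\setminus\{j\}}f_j$ is constant for one $j\in B$, then it is the same constant $\tau_B$ for all $j\in B$. We then call $B$ \emph{settled}. Every proper superset of $B$ is settled, with value $0$.
\item[(ii)] If $1\leq j\leq k-2$ and $l_{j+1}\neq0$, then
\begin{equation}
l_{j+2}\Theta_jD_jf_{j+1}=b_{j-1}.\tag{IV$_j$}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(i) The vectors $\a$ and $\d$ link all pairs, except possibly $\{m-1,m\}$ when $l_m=0$. So the linked pairs in $B$ form a connected graph. For such a pair, apply $D_{B\setminus\{i,j\}}$ to the equation of Lemma \ref{link}. The claim about supersets follows by differentiating.

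(ii) By (II$_j$), $l_{j+2}\Gamma_j+\Pi_jD_jf_{j+1}=l_j$. If $l_{j+2}\neq0$, we apply $\Pi_j$, whose square is zero, and get $\Pi_j\Gamma_j=0$. If $l_{j+2}=0$, then $\Pi_j$ is a unit times $D_{j+2}$. So $\{j,j+1,j+2\}$ is settled, and again $\Pi_j\Gamma_j=0$. Thus the bracket in (III$_j$) equals $l_j$, which gives (IV$_j$).
\end{proof}

Put $\gamma_j=D_0f_j+D_jf_0$. Once the triples that occur below are settled, (I$_1$) and (I$_j$), $j\geq2$, become
\begin{gather*}
z_0(\gamma_1z_1+\tau_{012}z_2)=z_{k-1}z_0,\\
z_0(\gamma_jz_j+\tau_{0,j,j+1}z_{j+1})+\tau_{01j}z_1z_j=z_{k-1}z_{j-1},
\end{gather*}
where the term with $z_{j+1}$ is absent if $j=k-1$.

\section{Linear elation KM-arcs of type at most $q/16$}\label{s5}

In this section $k\geq4$, and $V$ is not contained in a multiple of $\F_{2^k}$ or of $\F_{2^{k+1}}$.

\begin{lemma}\label{onezero}
At most one of $l_1,\dots,l_{k-1}$ is zero.
\end{lemma}
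\begin{proof}
Otherwise, by Lemma \ref{eqs}, the zeros are $l_{r+1},\dots,l_{s-1}$ with $s\geq r+3$.

Let $r\geq1$, so $l_1\neq0$. Then (I$_r$) for $\a$ shows that $D_{(r,s-1]}D_0f_r$ is a non-zero constant. We have $b_r=\dots=b_{s-3}=0$, $b_{s-2}\neq0$ and $b_{k-1}b_{r-1}=l_1^4l_r\neq0$. So (I$_r$) for $\b$ shows that $D_{(r,s-2]}D_0f_r$ is constant. Applying $D_{s-1}$ gives a contradiction.

Let $r=0$. As $V$ is not a multiple of $\F_{2^k}$, we have $s\leq k-1$. Now $\b=(l_2^2,\dots,l_k^2,0)$, and (I$_{k-2}$) for $\b$ gives $D_{(0,s-2]}D_{k-2}f_0=0$. Using (I$_{k-2}$) again, every Frobenius vector with $z_0=\dots=z_{s-3}=0$ has $z_{k-1}z_{k-3}=0$. If $s\leq k-2$, this fails for $\a$. If $s=k-1$, then $x^{2^k}=lx^2+x$ on $V$ with $l\neq0$, and it fails for the vector of
$x^{2^{2k}}=l^{2^k+2}x^4+(l^{2^k}+l)x^2+x$.
\end{proof}

So Lemma \ref{settled} applies. We distinguish two cases according to $b_0=l_2^2+l_1^3$.

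\begin{lemma}\label{case1}
If $b_0=0$, then $k=4$, and after scaling $V$ we have $(l_1,l_2,l_3)=(1,1,0)$.
\end{lemma}
\begin{proof}
By Lemma \ref{onezero}, $l_1l_2\neq0$. Let $m\geq1$ be minimal with $b_m\neq0$. Then $m\leq k-2$, since $V$ is not contained in a multiple of $\F_{2^{k+1}}$. For $j>m$, equation (I$_j$) for $\b$ reads
\[
b_j\sum_{m\leq i<j}b_iD_{(0,i]}D_jf_0=l_1^2b_{j-1}.
\]
By induction on $j$, we have $b_j\neq0$ and $[0,m]\cup\{j\}$ is settled with a non-zero value.

Here $\c=(b_1^2,\dots,b_{k-1}^2,0)$. If $m\geq2$, then (I$_m$) for $\c$ settles $[0,m]$, so $\tau_{[0,m+1]}=0$, a contradiction. Hence $m=1$. For $2\leq j\leq k-2$ the set $\{0,1,j\}$ is settled, so the left side of (IV$_j$) is zero, whereas $b_{j-1}\neq0$. Therefore $l_3=\dots=l_{k-1}=0$, and so $k=4$.

Now $\a=(l_1,l_2,0,1)$, $\b=(0,l_1^2l_2,1,l_1^2)$ and $\c=(l_1^4l_2^2,1,l_1^4,0)$. Equation (I$_2$) for $\b$ gives $\tau_{012}=l_1^2$. Equation (I$_1$) gives $\gamma_1=l_1^6$ for $\c$, and $\gamma_1l_2=1$ for $\a$. With $l_2^2=l_1^3$ this yields $l_1^{15}=1$. We scale so that $l_1=1$, and then $l_2=1$.
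\end{proof}

\begin{lemma}\label{case2}
If $b_0\neq0$, then $k=4$, and after scaling $V$ we have $(l_1,l_2,l_3)=(1,0,1)$ or $(0,1,1)$.
\end{lemma}
\begin{proof}
Now $\Theta_j$ is a unit times $D_0$. So when $l_{j+1}\neq0$, equation (IV$_j$) says that
\begin{equation}\label{tau}
l_{j+2}=b_{j-1}=0\qquad\text{or}\qquad l_{j+2}\neq0\text{ and }\tau_{0,j,j+1}=\frac{b_{j-1}}{b_0l_{j+2}}.
\end{equation}
We have $l_3\neq0$ and $\tau_{012}=1/l_3$. This follows from \eqref{tau} if $l_2\neq0$, and from Lemma \ref{onezero} and (I$_1$) for $\a$ if $l_2=0$. Equation (I$_1$) for $\a$, $\b$ and $\c$ now gives
\begin{equation}\label{abc}
l_1l_2\gamma_1=0,\qquad b_1\gamma_1=l_4^2/l_3,\qquad c_0\big(c_1\gamma_1+b_3^2/l_3\big)=0.
\end{equation}

Suppose that $l_4=0$. Then $l_1l_2l_5\neq0$, so $\gamma_1=0$, and $b_1=0$ by \eqref{tau}. But then $c_0=l_1b_0^2$ and $b_3=l_5^2$ are non-zero, contradicting \eqref{abc}. So $l_4\neq0$, and \eqref{abc} forces $l_1l_2=0$. Hence
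\[
b_1=l_3^2,\qquad\gamma_1=l_4^2/l_3^3,\qquad\tau_{023}=l_3^2/(b_0l_4).
\]
Equation (I$_2$) for $\b$ reads $b_0(\gamma_2b_2+\tau_{023}b_3)=l_3l_4^2$, that is,
\begin{equation}\label{b2}
(\gamma_2/\tau_{023})\,b_2+b_3=l_4^3/l_3.
\end{equation}

\emph{First assume that $l_2=0$.} Equation (I$_2$) for $\a$ gives $\gamma_2/\tau_{023}=l_4/l_3$, and \eqref{b2} reduces to $l_5=0$. By Lemma \ref{onezero}, $k=4$. Then $b_3=l_1^2$ and
\[
\c=(l_3^4+l_1^7,\ 1+l_1^4l_3^2,\ l_1^4+l_1^6l_3,\ l_1^6).
\]
The last equation of \eqref{abc} becomes $c_0/l_3^3=0$. Equation (I$_2$) for $\c$ then gives $c_1l_1^4/l_3=0$. From $c_0=c_1=0$ we get $l_3=l_1^{-2}$ and $l_1^{15}=1$. After scaling, $l_1=l_3=1$.

\emph{Now assume that $l_1=0$.} Then $b_i=l_{i+2}^2$ and $c_i=l_{i+3}^4+l_{i+1}l_2^4$. Equations (I$_1$) and (I$_2$) for $\d$ give $l_{k-1}=l_2/l_3^2$ and $\gamma_2/\tau_{023}=\sqrt{l_3/l_2}$. Squaring \eqref{b2}, we find
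\begin{equation}\label{l5}
l_2l_3^2\,l_5^4=l_4^4\,(l_2l_4^2+l_3^3).
\end{equation}
Let $j=k-2$. By \eqref{tau}, $\tau_{0,j,j+1}=l_{k-1}^2/l_2^2=l_3^{-4}$. Equation (I$_j$) for $\a$ settles $\{0,1,j\}$, with $l_{k-1}\tau_{01j}=l_{k-2}/l_2$. For $\b$ it gives $\gamma_j=\tau_{01j}l_3^2/l_2^2$. For $\c$, after division by $l_2^4$, it reads
\[
\frac{l_{k-2}l_3^6}{l_2^3}+1+\frac{l_{k-2}}{l_2}(l_4^4+l_2^5)=1+l_{k-2}l_2^4.
\]
So $l_3^3=l_2l_4^2$. By \eqref{l5}, $l_5=0$, and again $k=4$. Then $b_3=0$, and \eqref{abc} gives $0=c_1=1+l_2^5$. Thus $l_2=l_3^3$ and $l_3^{15}=1$. After scaling, $l_2=l_3=1$.
\end{proof}

\begin{theorem}\label{Vthm}
If $k\geq4$ and $V$ is not contained in a multiple of $\F_{2^k}$ or $\F_{2^{k+1}}$, then $k=4$ and $V$ is a multiple of the root space of a polynomial in \eqref{three}.
\end{theorem}
\begin{proof}
Combine Lemmas \ref{case1} and \ref{case2}.
\end{proof}

\section{Elation KM-arcs of types $q/8$ and $q/16$}\label{s6}

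It remains to show that in the surviving cases $V$ determines the arc.

\begin{lemma}\label{hom}
Suppose that $k=3$ and $V$ is not contained in a multiple of $\F_8$ or $\F_{16}$, or that $k=4$ and $L_V$ is one of the polynomials \eqref{three}. If $G$ is a homogeneous solution, then $G(x,v)+G(0,v)$ is an alternating bilinear form.
\end{lemma}
\begin{proof}
We apply Section \ref{s4} to $G$, with right-hand sides $0$. The hypothesis of Lemma \ref{settled} holds in both cases.

If $G$ is a homogeneous solution, then so is $G(x+c,v)+G(x,v)$ for each $c\in V$. So if some homogeneous solution has Boolean degree at least $2$ in $x$, then one has degree exactly $2$. For this solution all triples are settled and $D_jf_j=0$. Hence its second difference in $x$ is a non-zero alternating trilinear form on $V$, with coefficients $\tau_{ijn}$. For $k=3$ this means that $\tau_{012}\neq0$. For $k=4$ the form is obtained from the Moore determinant by fixing one argument $w\in V^*$, and $\tau_{012}=w\neq0$.

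If $k=4$, then $(1,0,1,1)$ or $(0,1,1,1)$ occurs among $\a,\b$. Equation (I$_1$) or (I$_2$), respectively, gives $\tau_{012}=0$, a contradiction. Let $k=3$. If $\a$ or $\b$ has first entry $0$, then by (I$_2$) it has only one non-zero entry. So $x^8$ or $x^{16}$ is proportional to $x$ or $x^2$ on $V$, which is excluded. Otherwise, by (I$_1$), the linear form $\gamma_1(0)z_1+\tau_{012}z_2$ vanishes at $(1,0,0)$, $\a$ and $\b$. These are the vectors of $x^4,x^8,x^{16}$, so they are independent. This is again a contradiction.

So $G$ is affine in $x$, with constant coefficients $D_if_j$, and $D_jf_j=0$. By Lemma \ref{link}, $D_if_j=D_jf_i$ for linked pairs. Only the pair $\{m-1,m\}$ with $l_m=0$ remains. If $m=1$, it is linked by $\b$. If $m\geq2$, then (III$_{m-1}$) gives $\Gamma_{m-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The arcs in (A), (C) and (D) are linear by construction. Those in (B) are linear by Lemma \ref{bad}(i), because $V$ is then a multiple of a hyperplane of $\F_{2^{k+1}}$, so $L_V$ has $k+1$ terms.

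Conversely, let $\A$ be linear and not as in (A) or (B). Choose coordinates as in Lemma \ref{AV}. By Lemma \ref{subfield} and Theorem \ref{Vthm}, after a map $(x,y)\mapsto(cx,y/c)$ with $c\in\F_q^*$ we are in the situation of Lemma \ref{hom}. The arc $\A_V$, normalised as in Lemma \ref{ident}, corresponds to a function
\[
F_0(x,v)=g(\bar x)\cdot\bar v+\Tr(m_0xv).
\]
From the formula for $g$ we obtain
\[
F_0(x+c,v)+F_0(x,v)+F_0(c,v)=\det(\bar c,\bar x,\bar v),
\]
and $F_0(a,b)+F_0(b,a)=1$ if and only if $0,\bar a,\bar b$ are distinct (see also the proof of \cite[Theorem 4.4]{dv}). By Lemma \ref{hom}, after translating $y$ we have $F=F_0+E$ with $E$ an alternating form.

Let $k=4$. We claim that $E(1,\cdot)=0$. Take $u\in V\setminus\{1\}$ outside the hyperplane $\{a^2+a\mid a\in V\}$, and compare \eqref{id} for $F$ and $F_0$ at $x=0$. The terms with $a=v$ agree. For $a\neq v$, the terms $(a,v)$ and $(v,a)$ cancel unless $1\in\{a,v,a+v\}$. By the choice of $u$ this leaves only the pair $\{1,u\}$, which contributes $\pm2$. Hence $E(1,u)=0$. These elements $u$, together with $1$, span $V$, so the claim follows.

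In both cases $E$ is thus induced by an alternating form on $\F_2^3$. So $E(x,v)=\det(\bar c,\bar x,\bar v)$ for some $c\in V$. Therefore $F(x,v)=F_0(x+c,v)+F_0(c,v)$, and $\A$ is a translate of the normalised arc $\A_V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exist}]
For $k\leq2$ there are translation KM-arcs \cite{dv1}. The hyperovals needed in (A) and (B) always exist: take the regular hyperovals with affine parts $y=x^2$ and $x=y^2+y$. So the first statement follows from Theorem \ref{main}. The table then follows from Theorem \ref{linear}. For type $q/32$ and $5\mid h$, existence is given by (A), so Theorem \ref{linear}(c) suffices.
\end{proof}

\begin{remark}\label{open}
Among elation KM-arcs, the types $q/2$, $q/4$ and $q/8$ are the only types $q/2^k$ that occur for all large $q$. Cases (A) and (B) cannot be made more explicit without classifying hyperovals.

To remove the word `linear' from Theorem \ref{main} in general, one needs the full conjecture of De Boeck and Van de Voorde, which we have not proved. A counterexample would have $k\geq5$ and $t\geq16$, and $h$ would have a prime divisor at most $k$. By Lemma \ref{bad}, its group $S$ would moreover satisfy $\omega^{2^j-1}(S)=0$ for some $j$ with $1\leq j\leq k-2$.
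\end{remark}

\end{document}
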